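\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\bbr}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\calP}{\mathcal P}
\newcommand{\calK}{\mathcal K}
\newcommand{\calS}{\mathcal S}
\newcommand{\calI}{\mathcal I}
\newcommand{\calF}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}

\title[The exact threshold for ground states]{The exact growth threshold for aggregation-diffusion ground states on Cartan-Hadamard manifolds of unbounded curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast an attractive potential $h$ must grow to balance linear diffusion on an $n$-dimensional Cartan-Hadamard manifold of unbounded curvature. Suppose that the sectional curvatures are negative and asymptotic to $-c(\theta)$ at distance $\theta$ from a pole, where $c$ is continuous, non-decreasing and unbounded. Let $\Lambda(\theta)=(n-1)\int_0^\theta\sqrt c$. We find a constant $A(c)$ such that the free energy with fixed centre of mass has a ground state if $\liminf h/\Lambda>A(c)$, and is unbounded below if $\limsup h/\Lambda<A(c)$. One always has $1\le A(c)\le4/3$, and both values occur. For $c(\theta)=\theta^k$ the constant equals $1$ if $k\ge2$, while for $0<k<2$ it is larger than $1$ and is given by an explicit formula.
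\end{abstract}

\maketitle

\section{Introduction}

This paper is about the ground states of the free energy
\begin{equation}\label{eq:E}
E[\rho]=\int_M\rho\log\rho\dd x+\frac12\iint_{M\times M}h(d(x,y))\rho(x)\rho(y)\dd x\dd y
\end{equation}
on an $n$-dimensional Cartan-Hadamard manifold $M$ with distance $d$. Its formal Wasserstein gradient flow \cite{AGS} is the aggregation-diffusion equation
\[
\partial_t\rho=\Delta\rho+\nabla\cdot(\rho\nabla W*\rho),\qquad W(x,y)=h(d(x,y)).
\]
See \cite{CCY} for a survey of this model and its applications. Diffusion spreads mass, and does so more strongly where the curvature is more negative. We ask how fast $h$ has to grow to stop it.

In $\bbr^n$ the critical growth is logarithmic, by work of Carrillo, Delgadino and Patacchini \cite{CDP}. For bounded curvature, Fetecau and Park \cite{FP1} showed that superlinear growth suffices, and that linear growth with a large enough coefficient suffices on homogeneous manifolds. Nonlinear diffusion is treated in \cite{CFP1,CFP2}.

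Our starting point is the paper \cite{FP2} of Fetecau and Park on unbounded curvature. Let $\theta_x$ be the distance from $x$ to a pole $o$, and let $\calP_o(M)$ be the set of densities with centre of mass at $o$. If the sectional curvatures satisfy $-c(\theta_x)\le\calK\le0$ with $c$ non-decreasing, then \cite[Theorem 5.1]{FP2} gives a minimizer in $\calP_o(M)$ when $h$ dominates a convex function $\phi$ with $\phi(\theta)/(\theta\sqrt{c(\theta)})\to\infty$. By \cite[Remark 5.1]{FP2}, the denominator can be replaced by the logarithm of the comparison Jacobian. If $\calK\le-c(\theta_x)$ and $c$ is sufficiently regular, then \cite[Theorem 3.1]{FP2} excludes unconstrained minimizers when $h$ grows more slowly than about $(n-1)\int_0^\theta\sqrt{c(t/2)}\dd t$. For power-law $c$ these conditions identify an exponent but no constant. For exponential $c$ the exponents differ by a factor of two. The two theorems also concern different admissible sets (see Remark \ref{rmk:free}).

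We find the exact threshold in $\calP_o(M)$ for every continuous, non-decreasing, unbounded $c$. Put
\begin{equation}\label{eq:Lambda}
\Lambda(\theta)=(n-1)\int_0^\theta\sqrt{c(t)}\dd t .
\end{equation}
There is a constant $A(c)$, independent of $M$ and $n$, with the following properties.
\begin{itemize}
\item If $\calK\le-c(\theta_x)$ and $\limsup_{\theta\to\infty}h/\Lambda<A(c)$, then $E$ is unbounded below on $\calP_o(M)$ (Theorem \ref{thm:non}).
\item If $-c(\theta_x)\le\calK\le0$, $M$ is Gromov hyperbolic and $\liminf_{\theta\to\infty}h/\Lambda>A(c)$, then $E$ has a minimizer in $\calP_o(M)$ (Theorem \ref{thm:ex}).
\end{itemize}
Hyperbolicity is automatic under a negative upper curvature bound. It can be omitted if $c(\theta)/\theta^2$ is eventually non-decreasing. It can be omitted for every $c$ if $A(c)$ is replaced by $2$, and this version already contains \cite[Theorem 5.1]{FP2} for unbounded $c$.

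The volume of large balls suggests that $A(c)=1$. This is true for slowly varying $c$ and for $c(\theta)/\theta^2$ eventually non-decreasing, but it is false in general (Theorem \ref{thm:A}). The reason is that a small mass $p$ sent far away acts as a counterweight. It moves the rest of the density into a region of stronger curvature, where more entropy is available at the same diameter. For $c(\theta)=\theta^k$ the gain is of order $p^{1+k/2}$ and the cost is of order $p^2$. The move therefore pays when $0<k<2$.

Our main tool is an entropy inequality with optimal constant, which takes the place of the logarithmic Hardy-Littlewood-Sobolev inequality of \cite{FP2}. Its proof uses Gromov's principle that a hyperbolic space looks like a tree at large scales; $A(c)$ is the value of a variational problem on that tree. We do not decide the borderline case $h\sim A(c)\Lambda$. We also do not know whether hyperbolicity can be dropped for all $c$ without changing the constant.

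Section \ref{sec:pre} contains the assumptions, the preliminary estimates and the definition of $A(c)$. Nonexistence is proved in Section \ref{sec:non}, the entropy inequality in Section \ref{sec:ent}, and existence in Section \ref{sec:ex}. The appendices evaluate $A(c)$.

\section{Assumptions and background}\label{sec:pre}

\subsection{Assumptions and notations}
The following hypotheses are in force throughout.

\smallskip
\noindent(\textbf M) $M$ is a Cartan-Hadamard manifold of dimension $n\ge2$, with a fixed pole $o$.

\noindent(\textbf W) $h:[0,\infty)\to[0,\infty)$ is lower semi-continuous and locally bounded. It need not be monotone.

\noindent(\textbf C) $c:[0,\infty)\to[0,\infty)$ is continuous, non-decreasing and unbounded.
\smallskip

Thus $\Lambda$ is convex and $\Lambda(\theta)/\theta\to\infty$. An inequality involving $\calK$ is meant to hold at every $x\in M$ and for every plane in $T_xM$. We write $\log_ox=\theta_xu_x$ with $|u_x|=1$. By Rauch's theorem,
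\begin{equation}\label{eq:rauch}
d(x,y)\ge|\log_ox-\log_oy|.
\end{equation}
As in \cite{FP2}, $\calP_o(M)$ consists of the probability densities with finite first moment and $\int_M\log_ox\,\rho(x)\dd x=0$. We set $E[\rho]=+\infty$ if the double integral in \eqref{eq:E} diverges, and we write
\[
\calS[\rho]=-\int_M\rho\log\rho\dd x,\qquad \calI[\rho]=\frac12\iint_{M\times M}\Lambda(d(x,y))\rho(x)\rho(y)\dd x\dd y .
\]
The functional $\calS$ is concave. For $\rho$-integrable $G\ge0$ we have Gibbs' inequality
\begin{equation}\label{eq:gibbs}
\calS[\rho]\le\int_MG\rho\dd x+\log\int_Me^{-G}\dd x .
\end{equation}

Let $(x|y)=\frac12(\theta_x+\theta_y-d(x,y))$ be the Gromov product. The next hypothesis is used only where stated.

\smallskip
\noindent(\textbf H) There is $\delta>0$ such that $d(\exp_o(tu_x),\exp_o(tu_y))\le\delta$ whenever $0\le t\le(x|y)$.
\smallskip

It holds if $M$ is Gromov hyperbolic, and in particular if $\calK$ is bounded above by a negative constant \cite[Chapter III.H.1]{BH}.

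\subsection{Bounds on the Jacobian of the exponential map}
Let $\gamma$ be a unit-speed geodesic ray. Let $J(t)$ be the volume density at $\gamma(t)$ in polar coordinates about $\gamma(0)$. Since $\calK\le0$, the quotient $J(t)/t^{n-1}$ is non-decreasing, with limit $1$ at $t=0$.

\begin{lemma}\label{lem:J}
Let $\omega\ge0$ be continuous and non-decreasing.

(i) If $\calK\ge-\omega(t)^2$ at $\gamma(t)$ for all $t$, then $J(t)\,t^{1-n}e^{-(n-1)\int_0^t\omega}$ is non-increasing, and hence at most $1$.

(ii) If $\calK\le-\omega(t)^2$ at $\gamma(t)$ for all $t$, then $J(t+\eta)\ge\eta^{n-1}e^{(n-1)\int_0^t\omega}$ for all $t\ge0$ and $\eta>0$.
\end{lemma}

The bound by $1$ in (i) also follows from \cite[Section 2]{CFP2}.

\begin{proof}
(i) On $[0,t]$ the curvature is at least $-\omega(t)^2$. Bishop's comparison \cite[Section III.4]{Ch} gives
\[
J'(t)/J(t)\le(n-1)\omega(t)\coth(t\omega(t))\le(n-1)(\omega(t)+1/t).
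\]

(ii) G\"unther's comparison with a variable bound (see \cite[Appendix A]{FP2}) gives $J\ge\psi^{n-1}$, where $\psi''=\omega^2\psi$, $\psi(0)=0$ and $\psi'(0)=1$. The function $(\psi'+\omega\psi)e^{-\int_0^t\omega}$ equals $1$ at $t=0$. Its Stieltjes differential is $\psi e^{-\int_0^t\omega}\dd\omega\ge0$, so it is always at least $1$. Comparison on $[t,t+\eta]$ with the constant $\omega=\omega(t)$ now yields
\[
\psi(t+\eta)\ge\psi(t)\cosh(\omega\eta)+\psi'(t)\frac{\sinh(\omega\eta)}{\omega}\ge\eta\,(\psi'+\omega\psi)(t)\ge\eta\, e^{\int_0^t\omega}.\qedhere
\]
\end{proof}

\subsection{Moment inequalities}
Let $\calF$ be the class of convex non-decreasing functions $\phi:[0,\infty)\to[0,\infty)$ with $\phi(0)=0$. Each is an integral, against a non-negative measure, of the functions $(\cdot-s)_+$ with $s\ge0$. A prime on a random variable denotes an independent copy.

\begin{lemma}\label{lem:mom}
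Let $V$ be a centred random vector in $\bbr^n$, and let $\phi\in\calF$.

(i) $\EE\phi(|V-V'|)\ge\EE\phi(|V|)$.

(ii) If $\phi$ vanishes on $[0,t]$, then $\frac12\EE\phi(|V-V'|)\ge(1-2\PP(|V|>t))\,\EE\phi(|V|)$.

(iii) If $\phi(\sqrt{\cdot}\,)$ is convex, then $\frac12\EE\phi(|V-V'|)\ge\EE\phi(|V|)$.
\end{lemma}

Part (i) is the Jensen argument of \cite{FP2}. For powers, (iii) is contained in a theorem of Naor and Oleszkiewicz \cite{NO}.

\begin{proof}
For (i), apply Jensen's inequality in $V'$. For the other parts, let $B=\{|V|>s\}$ and $\tau=\PP(B)$.

In (ii) it suffices to take $\phi=(\cdot-s)_+$ with $s\ge t$. Put $U=V/|V|$ on $B$, and $m=\EE\phi(|V|)$. Keep only the pairs with exactly one member in $B$, and use $\EE V=0$:
\[
\tfrac12\EE\phi(|V-V'|)\ge\EE\big[|V|-s-U\cdot V';\,B\times B^c\big]=(1-\tau)m+\EE[U;B]\cdot\EE[V;B].
\]
Since $\EE[V;B]=s\,\EE[U;B]+\EE[(|V|-s)U;B]$, the last product is at least $-\tau m$.

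In (iii) it suffices to take $\phi(x)=x^2-\min(x^2,s^2)$. By (i) we may assume $\EE|V|^2<\infty$. Then $\EE|V-V'|^2=2\EE|V|^2$, while
\[
\EE\min(|V-V'|^2,s^2)\le\EE[|V-V'|^2;B^c\times B^c]+2\tau s^2\le2\EE\min(|V|^2,s^2).\qedhere
\]
\end{proof}

The next lemma plays the role of the Brezis-Lieb lemma \cite{BL}.

\begin{lemma}\label{lem:lsc}
Let $0<b\le\infty$, let $\phi_j\in\calF$ converge to $\phi$ locally uniformly on $[0,b)$, and put $\phi(b)=\phi(b-)$. Let $V_j$ be centred, and let $D_j\ge|V_j-V_j'|$ satisfy $\sup_j\EE\phi_j(D_j)<\infty$. Suppose that $|V_j|\to r$ and $D_j\to D$ in law, where $r<b$ and $D\le b$ almost surely. Then
\[
\liminf_j\Big(\tfrac12\EE\phi_j(D_j)-\EE\phi_j(|V_j|)\Big)\ge\tfrac12\EE\phi(D)-\EE\phi(r).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:mom}(i), $\EE\phi_j(|V_j|)\le C$. Both expectations on the right are finite by Fatou's lemma. For $t<b$ write $\phi_j=\phi_j(\cdot\wedge t)+(\phi_j-\phi_j(t))_+$. The first summand converges uniformly, and Lemma \ref{lem:mom}(ii) applies to the second. The lower limit is therefore at least
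\[
\tfrac12\EE\phi(D\wedge t)-\EE\phi(r\wedge t)-2C\,\PP(r\ge t).
\]
Let $t\uparrow b$.
\end{proof}

\subsection{The threshold constant}
A \emph{configuration} is a random triple $\xi=(i,z,r)$ with $i\in\{1,2,3\}$, $0\le z\le r$ and $\EE r<\infty$. It describes a point that follows the $i$-th ray of a tripod up to distance $z$, and then a branch of its own up to total distance $r$. Accordingly, we define
\[
D=r+r'-2\min(z,z')\mathbf 1_{\{i=i'\}},\qquad S_\phi(\xi)=\EE[\phi(r)-\phi(z)],\qquad I_\phi(\xi)=\tfrac12\EE\phi(D).
\]
Let $m_k=\EE[r;i=k]$. The \emph{imbalance} of $\xi$ is $\kappa(\xi)=\max_k(2m_k-\EE r)_+$, and $\xi$ is \emph{balanced} if $\kappa(\xi)=0$. In that case the $m_k$ satisfy the triangle inequalities. Hence there are unit vectors $e_1,e_2,e_3$ in a plane such that
\begin{equation}\label{eq:plane}
V=re_i\ \text{ is centred},\qquad D\ge|V-V'|.
\end{equation}
We call $\xi$ \emph{finite} if it takes finitely many values. With $\Lambda_R=\Lambda(R\,\cdot)$, we set
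\begin{equation}\label{eq:A}
A(c)=\max\Big\{1,\ \sup_\xi\,\limsup_{R\to\infty}\frac{S_{\Lambda_R}(\xi)}{I_{\Lambda_R}(\xi)}\Big\},
\end{equation}
where $\xi$ ranges over the finite balanced configurations with $\EE r>0$.

For such a $\xi$, let $\bar r$ be the largest value of $r$. By balance, $r$ also takes a value $\epsilon_0>0$ on another ray. Thus $\PP(D=\bar r+\epsilon_0)>0$, and
\begin{equation}\label{eq:dom}
\phi(\bar r+\epsilon_0)\le C_\xi\, I_\phi(\xi)\qquad\text{for all }\phi\in\calF .
\end{equation}
In particular $I_{\Lambda_R}(\xi)\to\infty$. So $A(c)$ is unaffected if $\Lambda$ is multiplied by a positive constant or changed by a bounded function.

\begin{theorem}[Values of the threshold constant]\label{thm:A}
\leavevmode

(i) $1\le A(c)\le4/3$ for every $c$, and $A(c)=4/3$ for some $c$.

(ii) If $c(\theta)/\theta^2$ is eventually non-decreasing, then $A(c)=1$.

(iii) Suppose that $c(t\theta)/c(\theta)\to t^k$ as $\theta\to\infty$, for every $t>0$. If $k=0$ or $k\ge2$, then $A(c)=1$. If $0<k<2$, then with $\beta=k/2$ and $q=1+\beta$,
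\begin{equation}\label{eq:formula}
A(c)=\max_{p,s,t\in[0,1]}\frac{(1-p)^\beta\big(1-(1-s)^q\big)+p^\beta\big(1-(1-t)^q\big)}{1+2^\beta\big(p(1-p)^\beta s^q+(1-p)p^\beta t^q\big)}>1 .
\end{equation}
\end{theorem}

\begin{proof}
See Appendices \ref{app:A} and \ref{app:B}.
\end{proof}

\section{Nonexistence of a global minimizer}\label{sec:non}

\begin{theorem}[Nonexistence with fixed centre of mass]\label{thm:non}
Assume that $\calK\le-c(\theta_x)$ and $\limsup_{\theta\to\infty}h(\theta)/\Lambda(\theta)<A(c)$. Then $\inf_{\calP_o(M)}E=-\infty$.
\end{theorem}

\begin{remark}\label{rmk:free}
The constraint is essential. If $\calK\le-c(\theta_x)$, the volume of the unit ball $B_1(w)$ tends to infinity with $\theta_w$. The uniform densities on these balls show that, without the constraint, $E$ is unbounded below for \emph{every} $h$.
\end{remark}

Our test densities are built from pieces of narrow cones.

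\begin{lemma}\label{lem:cone}
Assume $\calK\le-c(\theta_x)$. Let $u\in T_oM$ be a unit vector, $0\le z\le r$ and $0<\eta\le1$. There is a compact set $Q=Q_\eta(u,z,r)$ such that, for all $x\in Q$,
\[
d(x,\exp_o(zu))\le r-z+3\eta,\qquad|\log_ox-ru|\le4\eta,
\]
and whose volume satisfies
\[
\log|Q|\ge\Lambda(r)-\Lambda(z)-C_n\log\frac{r+2}{\eta}.
\]
\end{lemma}

\begin{proof}
Put $w=\exp_o(zu)$, $\alpha=\eta/(r+1)$ and $s=(r-z)/\cos\alpha$. Then $s\le r-z+r\alpha^2\le r-z+\eta$. Let $Q$ consist of the points $\exp_w(tv)$ with $s+\eta\le t\le s+2\eta$, where the unit vector $v$ makes an angle at most $\alpha$ with the ray $t\mapsto\exp_o(tu)$ at $w$. The first inequality is then clear.

The distance from $o$ is convex, so it is at least $z+t\cos\alpha$ at $\exp_w(tv)$. Hence $r\le\theta_x\le r+3\eta$ on $Q$. The angles of the triangle $owx$ sum to at most $\pi$, so $|u_x-u|\le\alpha$. This proves the second inequality.

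Finally, apply Lemma \ref{lem:J}(ii) at $w$ with $\omega(t)=\sqrt{c(z+t\cos\alpha)}$. It gives $J\ge\eta^{n-1}e^{\Lambda(r)-\Lambda(z)}$ on $Q$. Therefore $|Q|\ge C_n^{-1}\alpha^{n-1}\eta^ne^{\Lambda(r)-\Lambda(z)}$.
\end{proof}

To adjust the centre of mass we use $\mu_{v,\eta}$, the image under $\exp_o$ of the uniform probability on the Euclidean ball $B_\eta(v)\subset T_oM$. It is supported in $\{\theta_x\le|v|+\eta\}$. Since $\exp_o$ does not decrease volume,
\begin{equation}\label{eq:mu}
\int_M\log_ox\dd\mu_{v,\eta}=v,\qquad\calS[\mu_{v,\eta}]\ge n\log\eta-C_n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:non}]
Choose $0<a<A(c)$ with $h\le a\Lambda+C$.

\smallskip
\emph{Case 1: $a<1$.} Fix $\epsilon\in(0,1/2)$ with $1-\epsilon>a(1+\epsilon)$. For large $r$ put $\Omega(r)=\Lambda(r)/r$ and $\eta(r)=\Omega(r)^{-1/2}$. The function $\Omega$ is non-decreasing and unbounded. Call $r$ \emph{good} if
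\[
\Lambda(r+6\eta(r))\le(1+\epsilon)\Lambda(r).
\]
We use Borel's classical argument. Let $r_m$ be the first point where $\Omega=(1+\epsilon/2)^m$. Every large $r$ outside the intervals $[r_{m+1}-6\eta(r_m),r_{m+1}]$ is good, and these intervals have finite total length. Hence there are arbitrarily large $R$ such that both $R$ and $2R$ are good.

If $\Lambda(R)\ge\epsilon\Lambda(2R)$, take $r=R$ and $z=3\eta(r)$. Otherwise take $r=2R$ and $z=R$. Let $\eta=\eta(r)$ and $Q=Q_\eta(u,z,r)$, with $u$ arbitrary. The diameter of $Q$ is at most $2R$ in the first case and $r+6\eta$ in the second. In both cases, for large $R$,
\[
\Lambda(z)\le\epsilon\Lambda(r),\qquad\Lambda(\operatorname{diam}Q)\le\Lambda(r)/\epsilon .
\]

Put $p=\eta/r$, so that $p\Lambda(r)=1/\eta$. Let
\[
\rho=p\,\mathbf 1_Q/|Q|+(1-p)\mu_{v,\eta},
\]
with $v$ chosen so that $\rho\in\calP_o(M)$. For large $R$ we have $|v|\le2\eta$, so the two components are within distance $r+6\eta$ of each other. Also $p\log((r+2)/\eta)\to0$. By concavity of $\calS$, Lemma \ref{lem:cone} and \eqref{eq:mu},
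\[
E[\rho]\le-\big(1-\epsilon-a(1+\epsilon)-p/\epsilon\big)\frac1\eta+n\log\frac1\eta+C .
\]
The right-hand side tends to $-\infty$ as $R\to\infty$.

\smallskip
\emph{Case 2: $a\ge1$.} By \eqref{eq:A} there are $a'>a$, a finite balanced $\xi$ and $R_j\to\infty$ such that $S_j\ge a'I_j$, where $S_j=S_{\Lambda_{R_j}}(\xi)$ and $I_j=I_{\Lambda_{R_j}}(\xi)$. By \eqref{eq:dom} and convexity,
\begin{equation}\label{eq:dom2}
S_j+\Lambda(R_j(\bar r+\epsilon_0))+R_j\Lambda'(R_j\bar r)=O(I_j),\qquad R_j=o(I_j).
\end{equation}
Fix $L$ such that $LD\ge6$ for every positive value of $D$, and put $R=R_j-L$. Regard the vectors $e_k$ of \eqref{eq:plane} as elements of $T_oM$. Let $\tilde\rho$ be the average, over the law of $\xi$, of the uniform densities on the sets $Q_1(e_i,Rz,Rr)$.

Points of two such sets are at distance at most $RD+6\le\max(R_jD,6)$. So the interaction energy of $\tilde\rho$ is at most $aI_j+C$. By Lemma \ref{lem:cone} and \eqref{eq:dom2},
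\[
\calS[\tilde\rho]\ge S_j-L\bar r\,\Lambda'(R_j\bar r)-C\log R_j=S_j-o(I_j),\qquad\Big|\int_M\log_ox\,\tilde\rho\dd x\Big|\le4 .
\]
Let $p=R^{-1/2}$ and $\rho=(1-p)\tilde\rho+p\mu_{v,1}$, with $v$ chosen so that $\rho\in\calP_o(M)$. Then $|v|\le4R^{1/2}$. For large $j$, every distance from the support of $\mu_{v,1}$ to that of $\rho$ is at most $R_j(\bar r+\epsilon_0)$. By \eqref{eq:dom2}, the correction changes our bound on the energy by $O(pI_j)$. Thus
\[
E[\rho]\le-(a'-a-o(1))I_j\to-\infty .\qedhere
\]
\end{proof}

\section{An optimal entropy inequality}\label{sec:ent}

In this section and the next we assume
\begin{equation}\label{eq:lower}
-c(\theta_x)\le\calK\le0 .
\end{equation}
We let $a_0$ be any of the following numbers whose hypothesis holds:
\begin{equation}\label{eq:a0}
a_0=\begin{cases}A(c)&\text{if (\textbf H) holds},\\ 1&\text{if $c(\theta)/\theta^2$ is eventually non-decreasing},\\ 2&\text{with no further hypothesis}.\end{cases}
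\end{equation}

\begin{theorem}[Entropy inequality]\label{thm:ent}
For every $a>a_0$ there is a constant $C$ such that
\[
\calS[\rho]\le a\,\calI[\rho]+C\qquad\text{for all }\rho\in\calP_o(M)\text{ with }\calI[\rho]<\infty .
\]
\end{theorem}

By Theorem \ref{thm:non} with $h=a\Lambda$, this inequality fails for $0<a<A(c)$ on manifolds with $\calK\le-c(\theta_x)$. The proof needs two lemmas. The first assigns to each $x$ the radius $\zeta(x)$ at which it leaves the bulk of $\rho$. It shows that, up to errors, only the volume growth beyond that radius produces entropy.

\begin{lemma}\label{lem:branch}
Assume (\textbf H) and put $\ell=2\delta+1$. Let $N\ge1$, and let $\rho$ be a probability density with $\int\Lambda(\theta_x)\rho\dd x<\infty$. There is a Borel function $\zeta$ with $0\le\zeta(x)\le\theta_x$ such that
\begin{equation}\label{eq:br1}
\rho\{y:(x|y)\ge\zeta(x)+1\}\le1/N\qquad\text{for all }x,
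\end{equation}
and
\begin{equation}\label{eq:br2}
\calS[\rho]\le\int_M\Big(\Lambda(\theta_x)+\theta_x-\big(2\Lambda(\zeta)-\Lambda(\zeta+\ell)\big)_+\Big)\rho\dd x+\log N+C .
\end{equation}
Here $C$ depends only on $n$ and $\delta$.
\end{lemma}

\begin{proof}
For an integer $k\ge1$, let $H_k$ be the closed set of points $w\in\partial B_k(o)$ with
\[
\rho\{y:\theta_y\ge k,\ d(\exp_o(ku_y),w)\le\delta\}\ge1/N .
\]
Let $\zeta(x)$ be the largest integer $k\in[1,\theta_x]$ with $\exp_o(ku_x)\in H_k$, and let $\zeta(x)=0$ if there is none. If $(x|y)\ge k:=\zeta(x)+1$, then $\theta_x,\theta_y\ge k$. So $\exp_o(ku_x)\notin H_k$, and (\textbf H) gives \eqref{eq:br1}.

A subset of $H_k$ with mutual distances greater than $2\delta$ has at most $N$ points. Hence $H_k$ is covered by at most $N$ closed balls of radius $2\delta$ with centres $w\in H_k$. Move the part of $\partial B_k(o)$ inside one such ball radially outward for unit time. Since $J$ is non-decreasing, the area of that part is at most $|B_\ell(w)|$. Lemma \ref{lem:J}(i), applied at $w$ with $\omega(t)=\sqrt{c(k+t)}$, then gives
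\[
\operatorname{area}(H_k)\le CNe^{\Lambda(k+\ell)-\Lambda(k)} .
\]
The same lemma at $o$ gives $J(t)\le J(k)\,t^{n-1}e^{\Lambda(t)-\Lambda(k)}$ for $t\ge k$. Therefore
\[
\int_{\{\zeta=k\}}e^{-\Lambda(\theta_x)-\theta_x+2\Lambda(k)-\Lambda(k+\ell)}\dd x\le CN\int_k^\infty t^{n-1}e^{-t}\dd t .
\]
These bounds are summable in $k$, and also $\int_Me^{-\Lambda(\theta_x)-\theta_x}\dd x\le C$. As $e^{s_+}\le1+e^s$, inequality \eqref{eq:gibbs} yields \eqref{eq:br2}.
\end{proof}

By Helly's theorem and convexity, every sequence $R_j\to\infty$ has a subsequence with the following property. For some $b\in[1,\infty]$, the functions $\phi_j=\Lambda_{R_j}/\Lambda(R_j)$ converge to a finite function $\phi$ locally uniformly on $[0,b)$, and tend to $\infty$ on $(b,\infty)$. We call $\phi$ a \emph{scaling limit} and put $\phi(b)=\phi(b-)$. Let $\lambda=\lim_{t\to\infty}\phi(t)/t$ if $b=\infty$, and $\lambda=\infty$ otherwise. We use the convention $\infty\cdot0=0$.

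\begin{lemma}\label{lem:ext}
Let $\phi$ be a scaling limit. Let $\xi$ be a configuration with $r<b$ and $D\le b$ almost surely, and suppose that $\EE\phi(r)$, $I_\phi(\xi)$ and $\lambda\kappa(\xi)$ are finite. Then
\[
S_\phi(\xi)\le A(c)\,I_\phi(\xi)+(A(c)-1)\lambda\kappa(\xi).
\]
\end{lemma}

\begin{proof}
Take increasing finite $\sigma$-algebras that contain $\sigma(i)$ and together generate $\sigma(\xi)$. Replace $(z,r)$ by its conditional expectations. This preserves each $m_k$ and the bound $r<b$. For fixed $i,i'$, the quantity $D$ is convex in $(z,r,z',r')$. So the bound $D\le b$ is preserved, and neither $I_\phi$ nor $\EE\phi(z)$ increases. By martingale convergence and Fatou's lemma, the lower limit of $\EE\phi(r)$ along the approximation is at least its original value.

We may therefore assume that $\xi$ is finite. Multiplying $(z,r)$ by $1-\epsilon$ and letting $\epsilon\to0$ afterwards, we may also assume $D<b$. If $\kappa=\kappa(\xi)=0$, the claim now follows from \eqref{eq:A}.

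Suppose $\kappa>0$. Then $\lambda<\infty$, and after relabelling $m_1=m_2+m_3+\kappa$. Mix $\xi$, with weight $1-p$, and the point $(2,0,(1-p)\kappa/p)$, with weight $p$. The mixture is finite and balanced. As $p\to0$, its values of $S_\phi$ and $I_\phi$ tend to $S_\phi(\xi)+\lambda\kappa$ and $I_\phi(\xi)+\lambda\kappa$. Apply the balanced case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ent}]
Let $X$ have law $\rho$. By Lemma \ref{lem:J}(i), $e^{-(1+\epsilon)\Lambda(\theta_x)}$ is integrable for every $\epsilon>0$. Hence \eqref{eq:gibbs}, \eqref{eq:rauch} and Lemma \ref{lem:mom}(i) give
\begin{equation}\label{eq:basic}
\calS[\rho]\le(1+\epsilon)\EE\Lambda(\theta_X)+C_\epsilon,\qquad\EE\Lambda(\theta_X)\le2\calI[\rho].
\end{equation}
This settles the case $a_0=2$.

Suppose that $c(\theta)/\theta^2$ is non-decreasing for $\theta\ge\theta_0>0$. Replace $\Lambda'$ on $[0,\theta_0]$ by $\Lambda'(\theta_0)\theta/\theta_0$. This gives $\Psi\in\calF$ with $\Psi-\Lambda$ bounded and $\Psi(\sqrt\cdot\,)$ convex. By Lemma \ref{lem:mom}(iii), $\EE\Lambda(\theta_X)\le\calI[\rho]+C$. This settles the case $a_0=1$.

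Now assume (\textbf H) and $a>A=A(c)$. Suppose, for a contradiction, that there are $\rho_j\in\calP_o(M)$ with $\calS[\rho_j]>a\calI_j+j$, where $\calI_j=\calI[\rho_j]<\infty$. We pass to subsequences freely.

\smallskip
\emph{Step 1: rescaling.} By \eqref{eq:basic}, $\calI_j\to\infty$. Define $R_j\to\infty$ by $\Lambda(R_j)=\calI_j$. We may assume that $\phi_j=\Lambda_{R_j}/\calI_j$ tends to a scaling limit $\phi$. Let $\zeta_j$ be given by Lemma \ref{lem:branch} for $\rho_j$ and $N=R_j$. For $X_j$ of law $\rho_j$, put
\[
u_j=u_{X_j},\qquad z_j=\frac{\zeta_j(X_j)}{R_j},\qquad r_j=\frac{\theta_{X_j}}{R_j},\qquad D_j=\frac{d(X_j,X_j')}{R_j}.
\]
Then $\EE\phi_j(D_j)=2$ and $\EE\phi_j(r_j)\le2$. Since $\phi_j(t)\ge t-1$, we have $\EE r_j\le3$. Thus $(u_j,z_j,r_j,u_j',z_j',r_j',D_j)$ converges in law to some $(u,z,r,u',z',r',D_\infty)$. The two limiting triples are independent and equally distributed, and $D_\infty\le b$ almost surely.

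Let $g_j=(X_j|X_j')/R_j=\frac12(r_j+r_j'-D_j)$. By \eqref{eq:br1}, we have $g_j\le\min(z_j,z_j')+1/R_j$ with probability at least $1-2/R_j$. By (\textbf H) and \eqref{eq:rauch}, $g_j|u_j-u_j'|\le\delta/R_j$. In the limit,
\begin{equation}\label{eq:tree}
D_\infty\ge r+r'-2\min(z,z')\mathbf 1_{\{u=u'\}}\ge|ru-r'u'|.
\end{equation}

\smallskip
\emph{Step 2: the centre of mass.} We have $\EE[r_ju_j]=0$, and $\phi_j(t)/t$ is non-decreasing. So for $t\ge1$ with $\PP(r=t)=0$,
\begin{equation}\label{eq:cm}
|\EE[ru;r\le t]|\le\limsup_j\frac t{\phi_j(t)}\,\EE[\phi_j(r_j);r_j>t].
\end{equation}
If $\lambda=\infty$, letting $t\to\infty$ gives $\EE[ru]=0$. If moreover $b<\infty$, square \eqref{eq:tree} and average over $(u',r')$. This gives $r^2+\EE r^2\le b^2$ almost surely. Hence $r<b$ almost surely in all cases.

By Fatou's lemma we may now assume that
\[
\Delta=\lim_j\EE\phi_j(r_j)-\EE\phi(r)
\]
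exists and is non-negative. If $\lambda<\infty$, the right-hand side of \eqref{eq:cm} equals $\frac t{\phi(t)}(\Delta+\EE[\phi(r);r>t])$, which tends to $\Delta/\lambda$. So in all cases
\begin{equation}\label{eq:defect}
\lambda\,|\EE[ru]|\le\Delta .
\end{equation}

\smallskip
\emph{Step 3: passage to the limit.} Divide \eqref{eq:br2} by $\calI_j$. Using $R_j=o(\calI_j)$, $z\le r<b$ and Fatou's lemma, we obtain
\begin{equation}\label{eq:lim1}
a\le\EE[\phi(r)-\phi(z)]+\Delta .
\end{equation}
Lemma \ref{lem:lsc} with $V_j=r_ju_j$ gives
\begin{equation}\label{eq:lim2}
\tfrac12\EE\phi(D_\infty)+\Delta\le1 .
\end{equation}

\smallskip
\emph{Step 4: reduction to three rays.} Consider the measure $m(B)=\EE[r;u\in B]$ on the unit sphere. Inject the sphere into $\bbr$ by a Borel map, and cut at a median of $m$. This partitions the sphere into two Borel sets of measure at most $\frac12\EE r$ and a set with at most one point $u_0$. For that point,
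\[
2m(\{u_0\})-\EE r\le u_0\cdot\EE[ru].
\]
Let $i\in\{1,2,3\}$ label the part that contains $u$. Then $\xi=(i,z,r)$ is a configuration with $\kappa(\xi)\le|\EE[ru]|$, and $D\le D_\infty$ by \eqref{eq:tree}. Lemma \ref{lem:ext} and \eqref{eq:defect}--\eqref{eq:lim2} give
\[
a\le S_\phi(\xi)+\Delta\le A\,I_\phi(\xi)+(A-1)\Delta+\Delta\le A .
\]
This contradicts $a>A$.
\end{proof}

\section{Existence of a global minimizer}\label{sec:ex}

\begin{theorem}[Existence of a global minimizer]\label{thm:ex}
Assume \eqref{eq:lower}, and let $a_0$ be as in \eqref{eq:a0}. If $\liminf_{\theta\to\infty}h(\theta)/\Lambda(\theta)>a_0$, then $E$ attains a finite minimum on $\calP_o(M)$.
\end{theorem}

\begin{proof}
Choose $a_1>a>a_0$ with $h\ge a_1\Lambda-C$. If the interaction energy of $\rho\in\calP_o(M)$ is finite, then so is $\calI[\rho]$, and Theorem \ref{thm:ent} gives
\[
E[\rho]\ge(a_1-a)\calI[\rho]-C .
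\]
Since $E[\mu_{0,1}]<\infty$, the infimum is finite. Along a minimizing sequence $\rho_j$, both $\calI[\rho_j]$ and $\int\Lambda(\theta_x)\rho_j\dd x$ are bounded, by \eqref{eq:basic}. As $\Lambda$ is superlinear, a subsequence converges weakly to a probability measure $\rho$ with finite first moment and centre of mass at $o$.

Because $a>1$, the number $Z=\int_Me^{-a\Lambda(\theta_x)}\dd x$ is finite. Let $\pi=Z^{-1}e^{-a\Lambda(\theta_x)}\dd x$, and let $\operatorname{Ent}(\cdot\,|\,\pi)$ denote relative entropy. Then
\begin{align*}
E[\rho_j]={}&\operatorname{Ent}(\rho_j\,|\,\pi)-\log Z+a\Big(\calI[\rho_j]-\int_M\Lambda(\theta_x)\rho_j\dd x\Big)\\
&+\frac12\iint_{M\times M}(h-a\Lambda)(d(x,y))\rho_j(x)\rho_j(y)\dd x\dd y .
\end{align*}
Relative entropy is weakly lower semi-continuous \cite[Section 9.4]{AGS}. The bracket is bounded, and it is lower semi-continuous along $\rho_j$ by Lemma \ref{lem:lsc} with $\phi_j=\Lambda$. The last term is lower semi-continuous because $h-a\Lambda$ is lower semi-continuous and bounded below.

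It follows that $\operatorname{Ent}(\rho\,|\,\pi)<\infty$. So $\rho$ is absolutely continuous, $\rho\in\calP_o(M)$, and $E[\rho]\le\lim_jE[\rho_j]$.
\end{proof}

\begin{corollary}[The exact threshold]\label{cor}
Suppose that $\calK<0$ everywhere, and that $\calK/c(\theta_x)\to-1$ uniformly as $\theta_x\to\infty$. If $\liminf_{\theta\to\infty}h/\Lambda>A(c)$, then $E$ has a minimizer in $\calP_o(M)$. If $\limsup_{\theta\to\infty}h/\Lambda<A(c)$, then $E$ is unbounded below on $\calP_o(M)$.
\end{corollary}

\begin{proof}
The curvature is bounded above by a negative constant, so (\textbf H) holds. For small $\epsilon>0$ there are functions $c_\pm$ satisfying (\textbf C), equal to $(1\pm\epsilon)^2c$ for large $\theta$, such that $-c_+(\theta_x)\le\calK\le-c_-(\theta_x)$. The corresponding functions \eqref{eq:Lambda} are $(1\pm\epsilon)\Lambda+O(1)$, so $A(c_\pm)=A(c)$. Apply Theorem \ref{thm:ex} with $c_+$ and Theorem \ref{thm:non} with $c_-$.
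\end{proof}

\begin{example}
Let $M$ be as in Corollary \ref{cor}, for instance a rotationally symmetric surface with negative Gauss curvature asymptotic to $-c$.
\begin{enumerate}
\item \emph{Power law}, $c(\theta)=\theta^k$. For $k\ge2$ the threshold is
\[
\Lambda(\theta)=\frac{2(n-1)}{k+2}\,\theta^{1+k/2}.
\]
For $0<k<2$ it is this function times the constant \eqref{eq:formula}. In that range the potential $h=a\Lambda$ with $1<a<A(c)$ has no ground state, although $e^{-h(\theta_x)}$ is integrable on $M$.
\item \emph{Exponential growth}, $c(\theta)=e^{\beta\theta}$ with $\beta>0$. The threshold is $\frac{2(n-1)}\beta e^{\beta\theta/2}$. The nonexistence condition of \cite{FP2} reaches only the order $e^{\beta\theta/4}$.
\item \emph{Logarithmic growth}, $c(\theta)=\log(2+\theta)$. The threshold is $(n-1)\theta\sqrt{\log\theta}$.
\end{enumerate}
\end{example}

\appendix

\section{Proof of Theorem \ref{thm:A}(i)}\label{app:A}

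We show that $S_\phi(\xi)\le\frac43I_\phi(\xi)$ for every $\phi\in\calF$ and every finite balanced $\xi$. For linear $\phi$ we have $S_\phi\le I_\phi$, because
\begin{equation}\label{eq:hair}
D\ge(r-z)+(r'-z').
\end{equation}
By superposition and scaling, it remains to treat $\phi=(\cdot-1)_+$. On $\{r>1\}$ we may replace $z$ by $\max(z,1)$. This keeps $S_\phi$ fixed and does not increase $I_\phi$.

Let $B_0=\{r\le1\}$ and $B_k=\{i=k,\ r>1\}$ for $k=1,2,3$, and let $p_k=\PP(B_k)$. We may assume that $p_1\ge p_2\ge p_3$ and $p_1>0$. For $k=1,2,3$ put
\[
s_k=\EE[r-z;B_k],\qquad t_k=\EE[r-1;B_k],\qquad n_k=\EE[r;B_0,\,i\ne k]-\EE[r;B_0,\,i=k].
\]
Then $t_k\ge s_k$ and $S_\phi=s_1+s_2+s_3$. For any weights $v_k,w_k\in[0,1]$,
\begin{equation}\label{eq:weights}
I_\phi\ge\sum_{1\le k<l}(p_kt_l+p_lt_k+p_kp_l)+\sum_{k\ge1}v_k(p_0t_k+p_kn_k)+\sum_{k\ge1}w_k\big(p_ks_k-\tfrac12p_k^2\big).
\end{equation}
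The three sums come from integrating $D-1$ over $B_k\times B_l$, $B_k\times B_0$ and $B_k\times B_k$. For the second we use $D\ge r-r'$ when $i=i'$, and for the third we use \eqref{eq:hair}.

Write $P=p_2+p_3$ and $\gamma=\min\{\frac14,(p_1-P)_+\}$. Choose $v_2=v_3=w_2=w_3=1$, and
\[
v_1p_1=\min\{p_1,P+\gamma\},\qquad w_1p_1=\omega:=\min\Big\{p_1,\ P+\frac{2\gamma(p_1-P)}{p_1}\Big\}.
\]
The numbers $v_1p_1-\gamma$, $p_2$, $p_3$ satisfy the triangle inequalities, which implies $(v_1p_1-\gamma)n_1+p_2n_2+p_3n_3\ge0$. Together with $m_1\le m_2+m_3$, this gives
\[
\sum_{k\ge1}v_kp_kn_k\ge\gamma n_1\ge\gamma(p_1+t_1-P-t_2-t_3).
\]
Insert this in \eqref{eq:weights}. All $t_k$ then have non-negative coefficients, so we may replace them by $s_k$. Since $p_2^2+p_3^2\le p_1P$, the constant term is at least $\frac12p_1P+\gamma(p_1-P)-\frac12\omega p_1\ge0$. Hence
\[
I_\phi\ge\Gamma s_1+(1-\gamma)(s_2+s_3),\qquad\Gamma=P+v_1p_0+\gamma+\omega .
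\]
We have $1-\gamma\ge\frac34$, and three cases show that $\Gamma\ge\frac34$.
\begin{itemize}
\item If $\gamma<\frac14$, then $v_1=1$ and $\gamma+\omega\ge p_1$. So $\Gamma\ge1$.
\item If $\gamma=\frac14$ and $\omega=p_1$, put $\tau=p_1+P$. Then $v_1\ge\frac1{4\tau}$, so $\Gamma\ge\tau+\frac14+\frac{1-\tau}{4\tau}=\tau+\frac1{4\tau}\ge1$.
\item If $\gamma=\frac14$ and $\omega<p_1$, then $\Gamma\ge\frac34+2P-\frac P{2p_1}\ge\frac34$, since $p_1\ge\frac14$.
\end{itemize}
This proves $A(c)\le4/3$.

For equality, let $R_j=j!$ and choose $c$ with $\sqrt c=j!$ on $[R_j+1,R_{j+1}]$ for $j\ge2$. Then $\Lambda(R_jt)/((n-1)R_j^2)\to\phi(t)=(t-1)_+$. Give mass $1-p$ to $(1,1,\frac32)$ and mass $p$ to $(2,0,\frac{3(1-p)}{2p})$. This configuration is balanced. As $p\to0$, we have $S_\phi\to2$ and $I_\phi\to\frac32$. Hence $A(c)=4/3$. \qed

\section{Proof of Theorem \ref{thm:A}(ii) and (iii)}\label{app:B}

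If $\phi\in\calF$ and $\phi(\sqrt\cdot\,)$ is convex, then \eqref{eq:plane} and Lemma \ref{lem:mom}(iii) give $S_\phi\le\EE\phi(r)\le I_\phi$ for balanced configurations. Applying this to the rescalings of the function $\Psi$ from the proof of Theorem \ref{thm:ent} proves (ii).

In (iii), Karamata's theorem \cite{BGT} gives $\Lambda(Rt)/\Lambda(R)\to t^q$ with $q=1+k/2$. Hence $A=A(c)$ is the larger of $1$ and the supremum of $S/I$ over finite balanced configurations, where
\[
S=\EE[r^q-z^q],\qquad I=\tfrac12\EE D^q .
\]
For $q\ge2$ the preceding paragraph gives $A=1$, and for $q=1$ so does \eqref{eq:hair}. From now on $q=1+\beta$ with $0<\beta<1$, and $k$ denotes a ray.

A balanced configuration with two values and $\EE r>0$ has, up to scaling and relabelling, the following form:
\[
\text{mass }1-p\text{ at }(1,(1-t)p,p),\qquad\text{mass }p\text{ at }(2,(1-s)(1-p),1-p).
\]
Its ratio $S/I$ is the quotient in \eqref{eq:formula}. For $p\in\{0,1\}$ that quotient is at most $1$. Take $s=1$, and fix $t>0$ so small that $1-(1-t)^q>2^\beta t^q$. The numerator minus the denominator is then a positive multiple of $p^\beta$ plus $O(p)$, which is positive for small $p$. Thus $A>1$. It remains to show that the supremum is attained by a configuration with two values.

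\smallskip
\emph{Step 1: a maximizer exists.} By Lemma \ref{lem:ext}, $S\le AI$ for every balanced configuration with $\EE r^q<\infty$. Take finite balanced $\xi_j$ with $I(\xi_j)=1$ and $S(\xi_j)\to A$. Then $\EE r_j^q\le2$. Along a subsequence, $\xi_j$ converges in law to a balanced $\xi$, and $\Delta=\lim\EE r_j^q-\EE r^q\ge0$ exists. Fatou's lemma, and Lemma \ref{lem:lsc} with \eqref{eq:plane}, give
\[
A\le S(\xi)+\Delta\le AI(\xi)+\Delta,\qquad I(\xi)+\Delta\le1 .
\]
As $A>1$, it follows that $\Delta=0$, $I(\xi)=1$ and $S(\xi)=A$. So $\xi$ minimizes $AI-S$ among balanced configurations.

\smallskip
\emph{Step 2: the first variation.} For a point $\hat\xi=(\hat\imath,\hat z,\hat r)$, define the continuous function
\[
U(\hat\xi)=A\,\EE\big(\hat r+r-2\min(\hat z,z)\mathbf 1_{\{i=\hat\imath\}}\big)^q-\hat r^q+\hat z^q .
\]
If $2m_k<\EE r$ for all $k$, then all $m_k$ are positive, and adding a small point mass preserves balance. In this case $U$ is minimal on the support of $\xi$, and we put $\mu=0$.

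Otherwise we may assume $m_1=m_2+m_3$. Relabelling ray $3$ as ray $2$ does not increase $I$. So we may assume that $\xi$ lives on two rays, with $m_1=m_2>0$. Put $y=\hat r$ on ray $1$ and $y=-\hat r$ on ray $2$. The law of $\xi$ minimizes the integral of $U$ among laws on these two rays for which $y$ has mean zero. By convex separation there is $\mu\in\bbr$ such that $U+\mu y$, restricted to these rays, is minimal on the support of $\xi$. Exchanging the rays if necessary, we may take $\mu\ge0$.

\smallskip
\emph{Step 3: each ray has one branch point.} Let $k\in\{1,2\}$, and let $\zeta_k$ be the essential supremum of $z$ on $\{i=k\}$. For $0\le t<\zeta_k$ put $B=\{i=k,\ z>t\}$. Replacing $z$ by $z-\epsilon(z-t)$ on $B$ preserves balance. Differentiating $AI-S$ at $\epsilon=0$ gives
\[
\EE[z^\beta(z-t);B]\le A\,\EE[D^\beta(\min(z,z')-t);B\times B].
\]
On $B\times B$ we have $D^\beta\le(r-t)^\beta+(r'-t)^\beta$. So the right-hand side is at most $2A\,\EE[(r-t)^\beta;B]\,\EE[z-t;B]$. The left-hand side is larger than $t^\beta\,\EE[z-t;B]$. Therefore
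\begin{equation}\label{eq:key}
t^\beta<2A\,\EE[(r-t)^\beta;B].
\end{equation}
For $\hat r>t$, the right derivative of $U(k,\cdot,\hat r)$ at $t$ is
\[
qt^\beta-2Aq\,\EE[(\hat r+r-2t)^\beta;B],
\]
which is negative by \eqref{eq:key}. Hence $z=\min(r,\zeta_k)$ on the part of the support lying in ray $k$. Letting $t\uparrow\zeta_k$ in \eqref{eq:key} shows that $\zeta_k<\infty$ and
\begin{equation}\label{eq:kink}
\zeta_k^\beta\le2A\,\EE[(r-\zeta_k)^\beta;\ i=k,\ z=\zeta_k].
\end{equation}
This inequality is trivial if $\zeta_k=0$. By \eqref{eq:kink}, or by $m_k>0$ when $\zeta_k=0$, we have $\PP(i=k,\ r>\zeta_k)>0$.

\smallskip
\emph{Step 4: a problem on the line.} Identify $y\ge0$ with $(1,y\wedge\zeta_1,y)$, and $y<0$ with $(2,|y|\wedge\zeta_2,|y|)$. Then $U+\mu y$ becomes
\[
f(y)=A\,\EE(|y-Y|+L)^q-(y_+^q-\zeta_1^q)_+-(y_-^q-\zeta_2^q)_++\mu y ,
\]
where $(Y,L)$ equals $(z,r-z)$, $(-z,r-z)$ and $(0,r)$ on rays $1$, $2$ and $3$ respectively. Every point of the support on rays $1$ and $2$ gives a global minimum of $f$. There is at least one such point in each of $(\zeta_1,\infty)$ and $(-\infty,-\zeta_2)$.

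The first term of $f$ is convex. By \eqref{eq:kink}, the jumps of $f'$ at $\zeta_1$ and $-\zeta_2$ are non-negative. Consequently,
\begin{equation}\label{eq:mid}
f'(y\pm)\le f'(\zeta_1+)\qquad\text{for }-\zeta_2\le y\le\zeta_1 .
\end{equation}
For $t>\zeta_k$ put
\[
T_k(t)=1+\frac{r-2z\mathbf 1_{\{i=k\}}}{t}>0,\qquad F_k(t)=t^\beta\big(A\,\EE T_k^\beta-1\big).
\]
The functions $F_k$ are analytic and tend to $\infty$. They satisfy
\[
f'(t)=qF_1(t)+\mu,\qquad\frac{\mathrm d}{\mathrm dt}f(-t)=qF_2(t)-\mu,\qquad F_k'(t)=\beta t^{\beta-1}\big(A\,\EE T_k^{\beta-1}-1\big).
\]
We need two properties of $F_k$.

(a) \emph{If $F_k'(t)\le0$, then $F_k(t)>0$.} Indeed, $\EE T_k^{\beta-1}\le1/A<1$. Jensen's inequality then gives $\EE T_k^\beta\ge(\EE T_k^{\beta-1})^{-\beta/(1-\beta)}>1$.

(b) \emph{The set $\{F_k'\le0\}$ is an interval, possibly empty.} Indeed, $\EE T_k^{\beta-1}$ is a convex function of $1/t$.

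\smallskip
\emph{Step 5: conclusion.} Let $y_1>\zeta_1$ be a minimum point of $f$. By (a) and $\mu\ge0$, on $(\zeta_1,\infty)$ we have $f''>0$ wherever $f'\le0$. So $f'>0$ to the right of $y_1$, and $f'$ is negative and increasing on $(\zeta_1,y_1)$. By \eqref{eq:mid}, $y_1$ is the only minimum point in $[-\zeta_2,\infty)$, and $qF_2(\zeta_2+)>\mu$.

If $\mu=0$, then (a) prevents $F_2$ from having a first zero. Then $f$ has no minimum point in $(-\infty,-\zeta_2)$, which is a contradiction. So $\mu>0$, and we are in the case of two rays.

By (b), $F_2$ is successively increasing, non-increasing and increasing, where the first two pieces may be empty. Since $qF_2$ starts above $\mu$, the set $\{qF_2\le\mu\}$ is an interval. This interval contains all minimum points of $t\mapsto f(-t)$ in $(\zeta_2,\infty)$, and that function is non-increasing on it. Two distinct minimum points would make $F_2$ constant between them, which is impossible for a non-constant analytic function.

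Thus $\xi$ takes exactly two values, and \eqref{eq:formula} follows. \qed

\end{document}
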